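\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainproof}[theorem]{Proof of Theorem 1.1}

\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Compatibly-split subvarieties need not be\\ log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Lambda=\mathbb{Z}[1/2]$, and let a subscript denote base change from
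$\Lambda$ to a field. A closed subscheme $Y$ of a scheme $X$ of characteristic
$p$ is \emph{compatibly split} if some $\ocal_X$-linear map
$\sigma:F_*\ocal_X\to\ocal_X$ satisfies $\sigma(1)=1$ and
$\sigma(F_*\ical_Y)\subset\ical_Y$. All pairs $(V,\Delta)$ below are complex, with
$V$ normal and $\Delta$ an effective $\QQ$-divisor, and `lc' stands for `log
canonical'.

In the usual dictionary, a splitting of $X$ corresponds to an lc pair with
$K_X+\Delta\sim_\QQ0$, and its finitely many compatibly-split subvarieties
correspond to the lc centers of the pair. We show that the dictionary fails, even for
a del Pezzo surface in a flag variety which is compatibly split in every odd
characteristic. We also give a local example in which no choice of ambient variety
repairs it.

\begin{theorem}
{\rm(a)} There is a closed embedding, over $\Lambda$, of the Hirzebruch surface
$Y=\mathbb{F}_1$ in a product $X=\PP^{N_1}\times\PP^{N_2}$ with the following
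properties. For every algebraically closed field $k$ of characteristic $p>2$, the
surface $Y_k$ is compatibly split in $X_k$. However, $Y_\CC$ is not an lc center of any
lc pair $(X_\CC,\Delta)$ with $-(K_{X_\CC}+\Delta)$ nef.

{\rm(b)} There is a finitely generated graded $\Lambda$-algebra $R$, free as a
$\Lambda$-module, whose geometric fibers are three-dimensional domains, with the
following properties. For every $k$ as above, $\Spec R_k$ is Frobenius split. However,
no open neighborhood of the vertex of $\Spec R_\CC$ is isomorphic to an lc center of
an lc pair, of any dimension.
\end{theorem}

\section{Proof of Theorem 1.1}

The obstruction in characteristic zero is a balancing law for the branches of an lc
center (Proposition 2.2). We establish it first, and then construct Frobenius split
rings which violate it.

A \emph{crepant log structure} is a projective morphism $f:(V,\Delta)\to U$ of normal
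quasi-projective complex varieties such that $f_*\ocal_V=\ocal_U$, the pair
$(V,\Delta)$ is lc, and $K_V+\Delta\sim_{\QQ,f}0$. Its \emph{centers} are $U$ and the
images of the lc centers of $(V,\Delta)$. Passing to a dlt modification of $V$ does not
change the centers.

Suppose that $(V,\Delta)$ is dlt. A \emph{stratum} is either $V$ or an lc center of
$(V,\Delta)$. For a point $s\in U$, not necessarily closed, a stratum is
\emph{$s$-minimal} if it is minimal among the strata meeting $f^{-1}(s)$. We use the
following results from Koll\'ar's book.

\begin{itemize}
\item[(K1)] Each stratum $S$ is normal, and adjunction gives a dlt pair $(S,\Delta_S)$
with $K_S+\Delta_S\sim_\QQ(K_V+\Delta)|_S$. Its strata are the strata of $V$ contained
in $S$ [Ko, Theorems 4.16 and 4.19].
\item[(K2)] Any two $s$-minimal strata are $\PP^1$-linked. In particular, they have the
same image and are crepant birational over $U$ [Ko, Theorem 4.40].
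\item[(K3)] An intersection of centers is a union of centers. The smallest center
containing a point $s$ is unibranch at $s$ [Ko, Corollary 4.41].
\item[(K4)] Let $S\to T\to U$ be the Stein factorization of $f|_S$ for a stratum $S$.
Then $(S,\Delta_S)\to T$ is a crepant log structure, and each irreducible component of
the preimage in $T$ of a center of $f$ is one of its centers [Ko, Corollary 4.42].
\end{itemize}

We need two standard supplements, whose proofs we include.

\begin{lemma}
{\rm(i)} Let $(V_1,\Delta_1)\to U$ and $(V_2,\Delta_2)\to U$ be dlt crepant log
structures which are crepant birational over $U$, and let $s\in U$. Then the
$s$-minimal strata of $V_1$ are birational over $U$ to those of $V_2$.

{\rm(ii)} Let $(S,\Delta_S)\to T$ be a dlt crepant log structure. Let $T'\to T$ be a
small projective birational morphism with $T'$ normal, and let $T^o\subset T$ be the
locus over which it is an isomorphism. Then there is a dlt crepant log structure
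$(S',\Delta')\to T'$ and a crepant birational map $S\dashrightarrow S'$ over $T$ which
is an isomorphism at the generic point of each stratum whose image meets $T^o$.
\end{lemma}

\begin{proof}
(i) By (K2), the $s$-minimal strata of $V_i$ have a common codimension $r_i$, which is
the largest codimension of a stratum meeting the fiber over $s$. Say $r_1\ge r_2$. Take
an $s$-minimal $M_1\subset V_1$, and let $w$ be a monomial valuation at its generic
point, with $\QQ$-linearly independent positive weights on the $r_1$ branches of
$\lfloor\Delta_1\rfloor$. Then $w$ has log discrepancy zero, rational rank $r_1$ and
residue field $\CC(M_1)$.

The center $M_2$ of $w$ on $V_2$ is therefore a stratum with the same image in $U$ as
$M_1$, and $\CC(M_2)\subset\CC(M_1)$. Hence $M_2$ has codimension $r_1=r_2$ and is
$s$-minimal. A valuation of log discrepancy zero on a simple normal crossing lc pair is
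monomial [JM, Section 5]. The rational rank of $w$ equals the codimension of $M_2$, so
its residue field is $\CC(M_2)$. Together with (K2), this proves (i).

(ii) Let $S^o\subset S$ be the set of points over $T^o$ at which $(S,\Delta_S)$ has
simple normal crossings. Choose a projective log resolution $\pi:\tilde S\to S$ which
maps to $T'$ and is an isomorphism over $S^o$. Let $\tilde\Delta$ be the strict
transform of $\Delta_S$ plus the reduced exceptional divisor. Then
\[
K_{\tilde S}+\tilde\Delta=\pi^*(K_S+\Delta_S)+E\sim_{\QQ,T'}E,
\]
where $E\ge0$ is $\pi$-exceptional. Run a $(K_{\tilde S}+\tilde\Delta)$-minimal model
program over $T'$ with scaling of an ample divisor. It either terminates, or its
scaling numbers tend to zero [Bi, Theorem 1.9]. In both cases, every divisor in the
relative diminished base locus is contracted after finitely many steps.

Since $E$ is $\pi$-exceptional, this applies to every component of $E$ whose image
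meets $T^o$. The remaining components lie over $T'\setminus T^o$, which has codimension
at least two. Thus the transform of $E$ is very exceptional over $T'$. For a
$\QQ$-factorial dlt pair whose log canonical divisor is equivalent over the base to an
effective very exceptional divisor, a minimal model program with ample scaling
terminates and contracts that divisor [Bi, Theorem 1.8].

We arrive at a dlt pair $(S',\Delta')$ over $T'$ on which $E$ has become zero, so it is
crepant birational to $(S,\Delta_S)$. Each contracted curve has negative degree on the
transform of $E$, and so lies in its support. Hence no step changes $S^o$.
\end{proof}

\begin{proposition}
Let $Z$ be a center of a crepant log structure, $z\in Z$ a closed point,
$\Gamma\subset Z$ an irreducible subvariety of codimension one, and $u$ a nonconstant
rational function on $\Gamma$. Let $Z'\to Z$ be a projective birational morphism from a
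normal variety which contracts no divisor, and let $x:Z'\to\PP^1$ be a morphism. Assume
the following.
\begin{itemize}
\item[{\rm(1)}] As a set, the fiber of $Z'$ over $z$ is an irreducible curve $\ell$, and
$x|_\ell$ is nonconstant.
\item[{\rm(2)}] There are distinct prime divisors $\Gamma_1,\Gamma_2\subset Z'$, each
mapping onto $\Gamma$, with $\Gamma_1\cap\Gamma_2=\ell$ as sets.
\item[{\rm(3)}] For $i=1,2$, the pullback of $u$ to $\Gamma_i$ is $\psi_i\circ x$, for
some morphism $\psi_i:\PP^1\to\PP^1$.
\end{itemize}
Then $\deg\psi_1=\deg\psi_2$.
\end{proposition}

\begin{proof}
Let $f:(V,\Delta)\to U$ be the crepant log structure, which we take to be dlt. Choose a
stratum $S$ with $f(S)=Z$, and let $S\to T\to Z$ be the Stein factorization. Let $T'$
be the normalization of $Z'$ in $\CC(T)$. Then $T'\to T$ is small, so Lemma 2.1(ii)
gives a dlt crepant log structure $(S',\Delta')\to T'$.

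Let $\gamma$ be the generic point of $\Gamma$. By (2), $Z$ is not unibranch at
$\gamma$. By (K3), the smallest center containing $\gamma$ is properly contained in
$Z$, so it is $\Gamma$.

Let $G\subset T'$ be any prime divisor mapping onto $\Gamma$. By (K4), its image in $T$
is dominated by a stratum of $S$. A minimal such stratum is $\gamma$-minimal as a
stratum of $V$. Let $W_G\subset S'$ be its transform, which is a stratum of $S'$ mapping
onto $G$. By Lemma 2.1(ii), adjunction, and (K2) applied to $f$ at $\gamma$,
\begin{equation}\tag{$*$}
\text{all the pairs $(W_G,\Delta'_{W_G})$ are crepant birational over $Z$.}
\end{equation}

Let $\mcal$ be the set of strata of $S'$ which are minimal among those whose image in
$Z'$ is $\ell$. We check that $\mcal$ is nonempty. Let $\eta\in T'$ be any point over the
generic point of $\ell$. Since $T'$ is finite over the normal variety $Z'$, the
going-down theorem gives prime divisors $G_1,G_2\subset T'$ through $\eta$ which map onto
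$\Gamma_1,\Gamma_2$. These are centers of $S'\to T'$. By (2), the closure of $\eta$ is a
component of $G_1\cap G_2$, so it is a center by (K3). Thus $\mcal\neq\emptyset$.

For $M\in\mcal$, let $\delta(M)$ be the degree over $\CC(x)$ of the algebraic closure of
$\CC(x)$ in $\CC(M)$. We claim that for each $M\in\mcal$ there is $M_2\in\mcal$ with
\begin{equation}\tag{$**$}
\delta(M)\deg\psi_1=\delta(M_2)\deg\psi_2 .
\end{equation}

Let $\eta$ be the generic point of the image of $M$ in $T'$, so that $M$ is
$\eta$-minimal. Choose $G_1,G_2$ through $\eta$ as above, and put $W_i=W_{G_i}$. The
stratum $W_1$ meets the fiber over $\eta$, so it contains an $\eta$-minimal stratum
$M_1$. By (K2), $M_1$ is birational to $M$ over $T'$. Hence $M_1\in\mcal$ and
$\delta(M_1)=\delta(M)$.

Consider the morphisms $W_i\to Z\times\PP^1$ whose second components are
$\psi_i\circ x$. By (3), both of these components are the pullback of $u$. Therefore the
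crepant birational map $W_1\dashrightarrow W_2$ in $(*)$ is a map over $Z\times\PP^1$.
The two Stein factorizations thus have the same base $U_0$, and $W_i\to U_0$ are dlt
crepant log structures.

Let $\xi\in U_0$ be the generic point of the image of $M_1$. It lies over the generic
point of $\{z\}\times\PP^1$, and $M_1$ is $\xi$-minimal in $W_1$. By Lemma 2.1(i), a
$\xi$-minimal stratum $M_2\subset W_2$ is birational to $M_1$ over $Z\times\PP^1$. By
(1), the image of $M_2$ in $Z'$ is $\ell$. A stratum inside $M_2$ with image $\ell$ would
still meet the fiber over $\xi$, so $M_2\in\mcal$. Since $u=\psi_i(x)$ on $M_i$, the
algebraic closure of $\CC(u)$ in $\CC(M_i)$ has degree $\delta(M_i)\deg\psi_i$ over
$\CC(u)$. These two degrees agree, which proves $(**)$.

So the finite nonempty set $\delta(\mcal)$ of positive integers is stable under
multiplication by $\deg\psi_1/\deg\psi_2$. This ratio must then be $1$.
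\end{proof}

\begin{mainproof}
\emph{The ring $R$.} For $d\ge0$, let $A_d\subset\Lambda[x,y]$ be the module of
polynomials
\[
g=\sum_{j=0}^d g_j(x)\,y^j,\qquad \deg g_j\le 2d-j .
\]
Then $A=\bigoplus_dA_d$ is the homogeneous coordinate ring of the cubic scroll
$Y=\mathbb{F}_1\subset\PP^4_\Lambda$, and it is generated by $A_1$. The coefficients
$g_0$ and $g_d$ are the restrictions of $g$ to two disjoint sections of the ruling, a
conic and a line. Define the graded subring
\[
R=\bigoplus_{d\ge0}R_d,\qquad R_d=\{\,g\in A_d:\ g_0(x)=g_d(x^2)\,\}.
\]
Geometrically, the conic is glued onto the line by a map of degree two.

Let $I\subset A$ be the ideal with $I_d=\{g\in A_d: g_0=g_d=0\}$. For $d\ge1$,
\[
R_d=I_d\oplus\bigoplus_{i=0}^d\Lambda\cdot(x^{2i}+x^iy^d).
\]
Hence $R_d$ is a free direct summand of $A_d$, and its definition commutes with base
change. Also $R/I$ is the polynomial ring on the classes of $a=1+y$ and $b=x^2+xy$ in
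$R_1$.

The maps $g\mapsto g_0$ and $g\mapsto g_d$ embed $A/I$ in the product of
$\bigoplus_d\Lambda[x]_{\le2d}$ and $\bigoplus_d\Lambda[x]_{\le d}$. They send $(a,b)$ to
$(1,x^2)$ and to $(1,x)$ respectively, so both factors are finite over $\Lambda[a,b]$.
Thus $A/I$ is finite over $R/I$, and $A$ is finite over $R$. By the Artin--Tate lemma,
$R$ is finitely generated. Its geometric fibers are domains of dimension three, and they
are birational to those of $A$ because they contain the nonzero ideal $I$.

\medskip\noindent
\emph{The embedding.} Choose $m\ge1$ such that $R^{(m)}=\bigoplus_dR_{md}$ is generated
by $R_m$. Since $A$ is finite over $R^{(m)}$, there is $n\ge1$ such that
$R_mA_e=A_{m+e}$ for all $e\ge n$. On $Y$, the linear system $R_m$ has no base points and
$A_n$ is very ample. Together they give a closed embedding
\[
Y\hookrightarrow X=\Proj\Sym(R_m)\times\Proj\Sym(A_n).
\]
Its bihomogeneous coordinate ring is $B=\Lambda[R_ms,\,A_nt]\subset\Lambda[x,y,s,t]$.
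By the choice of $m$ and $n$,
\[
B_{d,0}=R_{md}\,s^d,\qquad B_{d,e}=A_{md+ne}\,s^dt^e\quad(e\ge1).
\]
This description also commutes with base change.

\medskip\noindent
\emph{The splittings.} Let $k$ be algebraically closed of characteristic $p>2$. Let
$\varphi$ be the standard splitting of $k[x,y,s,t]$. Thus $\varphi(c\mu^p)=c^{1/p}\mu$
for $c\in k$ and a monomial $\mu$, and $\varphi$ kills the monomials which are not $p$-th
powers. It maps $(A_{pd})_k$ into $(A_d)_k$, and for $g\in(A_{pd})_k$ we have
\[
\varphi(g)_0=\varphi(g_0),\qquad \varphi(g)_d=\varphi(g_{pd}).
\]
Since $p$ is odd, $p\mid 2i$ if and only if $p\mid i$. Hence
\[
\varphi\bigl(h(x^2)\bigr)=\varphi(h)(x^2)\qquad\text{for all }h\in k[x].
\]
It follows that $\varphi$ maps $(R_{pd})_k$ into $(R_d)_k$. So $\varphi$ restricts to a
splitting of $R_k\simeq\bigoplus_d(R_d)_k\,t^d$. By the description of $B$ above, it also
restricts to a splitting of $B_k$.

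Write $B_k=P/J$, where $P$ is the bigraded polynomial ring of $X_k$. The $P$-module
$F_*P$ is free on the monomials whose exponents are all less than $p$. Define
$\sigma:F_*P\to P$ on this basis as follows. Put $\sigma(1)=1$. Send each other basis
monomial $\mu$ of bidegree $(pd,pe)$ to a lift of $\varphi(\mu\bmod J)$ of bidegree
$(d,e)$, and send the remaining ones to zero. Then $\sigma$ is a graded splitting which
lifts $\varphi$, so $\sigma(F_*J)\subset J$. Localizing and taking the part of bidegree
$(0,0)$ gives a splitting of $X_k$ which compatibly splits $Y_k$. This proves the
assertions in characteristic $p$.

\medskip\noindent
\emph{Characteristic zero.} We now work over $\CC$. We claim that, for every $r\ge1$, no
open neighborhood $Z$ of the vertex $z$ of $\Spec R^{(r)}$ is a center of a crepant log
structure.

We have $A_d=H^0\bigl(\PP^1,\Sym^d(\ocal(2)\oplus\ocal(1))\bigr)$, where $x$ is the
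coordinate on $\PP^1$. Let $Z'$ be the preimage of $Z$ in
\[
\Spec_{\PP^1}\ \bigoplus_{d\ge0}\Sym^{rd}\bigl(\ocal(2)\oplus\ocal(1)\bigr).
\]
This relative spectrum is the quotient of the total space of $\ocal(-2)\oplus\ocal(-1)$
by the $r$-th roots of unity. It is normal, and its morphism to $\Spec A^{(r)}$ is
projective and birational and contracts only the zero section $\ell$. Hence $Z'\to Z$
contracts no divisor, and its fiber over $z$ is $\ell$.

Let $\Gamma_1,\Gamma_2\subset Z'$ be the divisors given by the summands $\ocal(-2)$ and
$\ocal(-1)$. They meet exactly in $\ell$. Restriction to them is $g\mapsto g_0$ and
$g\mapsto g_{rd}$ on $A_{rd}$. Therefore both map onto
$\Gamma=Z\cap\Spec\CC[a,b]^{(r)}$, and the function $u=b/a$ on $\Gamma$ pulls back to
$x^2$ on $\Gamma_1$ and to $x$ on $\Gamma_2$. Since $2\neq1$, Proposition 2.2 proves the
claim.

If a neighborhood of the vertex of $\Spec R$ were an lc center of an lc pair
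$(V,\Delta)$, we could shrink $V$ to an affine neighborhood of that point. The identity
of $V$ would then be a crepant log structure contradicting the claim for $r=1$. This
proves (b).

For (a), suppose that $(X,\Delta)$ is lc, that $-(K_X+\Delta)$ is nef, and that $Y$ is an
lc center. A nef $\QQ$-divisor on $X$ is semiample. Adding to $\Delta$ a general
effective $\QQ$-divisor in the class of $-(K_X+\Delta)$, we may assume that
$K_X+\Delta\sim_\QQ0$.

Let $q:V\to X$ be the total space of $\ocal(-1,0)$, with zero section $X_0$. The pair
$(V,q^*\Delta+X_0)$ is lc, its log canonical divisor is $\QQ$-linearly trivial, and
$q^{-1}(Y)$ is one of its lc centers. Moreover, $V$ is the product of $\PP^{N_2}$ with
the blow-up of $\mathbb{A}^{N_1+1}=\Spec\Sym(R_m)$ at the origin. So
$V\to\mathbb{A}^{N_1+1}$ is a crepant log structure. It maps $q^{-1}(Y)$ onto
$\Spec R^{(m)}$, which contradicts the claim for $r=m$. This proves (a).
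\hfill$\square$
\end{mainproof}

\begin{remark}
The example rests on Fermat's little theorem. The gluing map $x\mapsto x^2$ multiplies
$dx/x$ by $2$. In characteristic zero it therefore preserves no nonzero tensor power of
this form. In characteristic $p>2$ it preserves $(dx/x)^{\otimes(1-p)}$, which is the
splitting. Proposition 2.2 shows that neither another boundary nor a larger ambient
variety can compensate for the factor $2$.
\end{remark}

\begin{remark}
Kumar and Mehta [KM] and Schwede [S2] proved that a splitting has finitely many
compatibly-split subvarieties, as an lc pair has finitely many centers. Schwede and
Tucker [ST] bounded their number. Schwede [S1] showed that lc centers reduce to centers
of $F$-purity. In [S1, Section 8] he asked for a notion of log canonicity, without
normality, which includes all unions of lc centers. By Theorem 1.1(b), any such notion
which agrees with dense $F$-pure type must also include varieties which are not lc
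centers at all.

For normal $\QQ$-Gorenstein singularities, dense $F$-pure type implies log canonicity, by
Hara and Watanabe [HW]. Schwede and Smith [SS, Section 7] ask whether a normal projective
variety whose reductions are Frobenius split (respectively, globally $F$-regular) is log
Calabi--Yau (respectively, log Fano). See [GT] for surfaces, and [AA] for the Fano case
under a uniform lower bound on the $F$-signature. Theorem 1.1 disproves two extensions of
the Frobenius split statement: the one with a prescribed compatibly-split subvariety, and
the local one without normality. It does not answer their question for a normal variety
alone.

The main input in characteristic zero is Koll\'ar's theory of sources of lc centers
[Ko, Chapter 4]. The splitting $\varphi$ is the usual toric one, and lifting it to a
polynomial ring is the argument behind Fedder's criterion [F].
\end{remark}

\end{document}
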